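\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}
\title{Never-failing Bell state measurement with finite two-photon absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a device that identifies all four Bell states with certainty,
although its two-photon absorbers are partially transparent. It needs no
ancillary photons, no feed-forward, and no detection of the absorption. Two
crystals that absorb one Bell state with probability 97.1\% are enough, and
we give the necessary and sufficient condition for any set of such crystals.
For absorbers with arbitrary selection rules, we determine the optimal
efficiency without ancillary photons at every absorption depth and in every
dimension $d$. It reaches unity at the finite depth $4\arcsin(1-1/d)$. The
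corresponding threshold for a lossless nonlinearity acting on qubits is a
phase of $\pi/3$.
\end{abstract}
\maketitle

Photonic quantum information processing depends on joint measurements of two
photons. Teleportation~\cite{Bennett93}, quantum repeaters~\cite{Briegel98},
and fusion-based computation~\cite{Bartolucci23} all call for a Bell state
measurement (BSM), which tells apart the states
\begin{equation}
\ket{\Phi^{(\pm)}}=\frac{\ket{x}_1\ket{x}_2\pm\ket{y}_1\ket{y}_2}{\sqrt2},
\qquad
\ket{\Psi^{(\pm)}}=\frac{\ket{x}_1\ket{y}_2\pm\ket{y}_1\ket{x}_2}{\sqrt2}.
\end{equation}
If the photons occupy $d$ modes each, $a_l$ and $b_l$, the Bell states are
\begin{equation}
\ket{\Phi_{jk}}=\frac1{\sqrt d}\sum_{l}\omega^{kl}\ket{a_l}\ket{b_{l+j}},
\qquad \omega=e^{2\pi i/d},
\end{equation}
with indices modulo $d$. The efficiency of a BSM is the probability of a
conclusive answer for equally likely inputs, when wrong answers are not
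allowed. Linear optics cannot give a never-failing
BSM~\cite{Lutkenhaus99}. A static network without ancillary photons is
limited to $1/2$ for qubits~\cite{Calsamiglia01} and to zero for
$d\ge3$~\cite{Calsamiglia02}. Single-photon ancillas have raised the qubit
value to $403/512$~\cite{Ewert14,Yamazaki23}, and growing entangled ancillas
bring it arbitrarily close to one~\cite{Grice11}. Other routes use prior
entanglement in a second degree of freedom~\cite{Kwiat98,Laha26} or a strong
coherent nonlinearity: complete frequency conversion~\cite{Kim01}, a large
conditional phase~\cite{Pick21}, or photon sorting by an
emitter~\cite{Witthaut12,Ralph15,Nielsen26}.

Two-photon absorption (TPA) is an incoherent alternative~\cite{Scully99,Sabag17}.
Tomita~\cite{Tomita00} showed that the $\Gamma_1^+\to\Gamma_1^+$ transition
of a cubic crystal absorbs $\Phi^{(+)}$ and transmits the other Bell states,
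and proposed four such crystals in series. A crystal of depth $\tau_r$ misses
its state with probability $e^{-\tau_r}$, so that device becomes
deterministic only at infinite depth. Zeno gates and interaction-free
gates~\cite{Franson04,Leung06,tenBrinke12,Azuma03} also become deterministic
only in a limit. In this letter we show that no limit is needed. Partial
absorption changes the state of the pairs that survive it, and this change
can make every survivor identifiable by linear optics. We find exactly how
much absorption is required, and the best efficiency when less is available.

The never-failing BSM works as follows (Fig.~\ref{fig}). Photon 1 passes
through $N$ crystals of the kind used in Ref.~\cite{Tomita00}. Photon 2 has
two paths: path 0 goes through the crystals and path 1 bypasses them.
Polarization-independent beam splitters before, between, and after the
crystals rotate its path state $\cos\phi\,\ket0+\sin\phi\,\ket1$ by chosen
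angles. If crystal $r$ does not absorb the pair, it multiplies the amplitude
of $\ket{\Phi^{(+)}}\ket0$ by $t_r=e^{-\tau_r/2}$ and leaves the orthogonal
states alone. For the input $\Phi^{(+)}$, and for no other, the path angle
therefore advances from $\phi$ to $\phi'$, where
\begin{equation}
\tan\phi'=\frac{\tan\phi}{t_r},\qquad
\tan(\phi'-\phi)=\frac{(1-t_r)\tan\phi}{t_r+\tan^2\phi}.
\label{turn}
\end{equation}
The advance is zero at $\phi=0$. It takes its maximum $\delta_r$ at
$\tan\phi=\sqrt{t_r}$, with $\sin\delta_r=(1-t_r)/(1+t_r)$. Suppose that
\begin{equation}
\sum_{r=1}^N\delta_r=\sum_{r=1}^N\arcsin\frac{1-t_r}{1+t_r}\ \ge\ \frac\pi2 .
\label{criterion}
\end{equation}
We can then set the entrance angles with the beam splitters so that the
advances add up to exactly $\pi/2$. The beam splitters rotate all four inputs
equally, so the path state of a surviving $\Phi^{(+)}$ pair ends up
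orthogonal to the common path state of the other three. The last beam
splitter sends the former to path 1 and the latter to path 0. An absorption,
or a count in path 1, identifies $\Phi^{(+)}$. Path 0 and photon 1 enter the
usual linear analyzer~\cite{Mattle96}, which separates $\Psi^{(+)}$,
$\Psi^{(-)}$, and the class $\Phi^{(\pm)}$. Since $\Phi^{(+)}$ never leaves
by path 0, the last result now means $\Phi^{(-)}$. Every input is identified
with probability one.

Two equal crystals satisfy Eq.~(\ref{criterion}) at $t=3-2\sqrt2$, that is,
with absorption $1-t^2\simeq97.1\%$ each and total depth $7.05$. Three need
absorption $8/9$ each and total depth $6\ln3\simeq6.59$. In general
$\delta_r=\arcsin\tanh(\tau_r/4)<\tau_r/4$, with equality approached by thin
crystals. Arbitrarily weak crystals thus suffice if there are enough of them,
and the required total depth decreases to $2\pi$. The steering mechanism
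comes from interaction-free measurement~\cite{Kwiat95}. For equal $t_r$,
Eq.~(\ref{criterion}) is the condition under which Zhou and
Yung~\cite{Zhou17} detect a semitransparent object with one photon and no
error. Here the selection rule makes the object present for one Bell state
only. We show below that Eq.~(\ref{criterion}) is also necessary for a
never-failing BSM, however the crystals are arranged.

The devices over which we optimize are the following. The two photons are
identical except for the modes $a_l,b_l$, and all other modes start in the
vacuum. A device is a finite sequence of passive linear networks, ideal
photon counters, and absorbing layers on finitely many modes. Each setting
may depend on earlier results. A layer is transparent to a lone photon. It
either destroys a pair irreversibly, leaving an excitation that may be
examined, or applies $e^{-K/2}$, where $K\ge0$ is an operator on two-photon
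states. The depth of the layer is $\|K\|$, the optical depth for the most
strongly absorbed pair. The depth $\tau$ of the device is the sum over the
layers met while nothing has been counted or absorbed. By a \emph{crystal} we
mean a layer that absorbs a single two-photon state,
$K=\tau_r\ket{v}\bra{v}$, and reports at most whether it has absorbed.

With arbitrary layers, the supremum $P_d(\tau)$ of the efficiency at depth
$\tau$ is given by
\begin{equation}
1-P_d(\tau)=\min_{\substack{0\le q\le1\\ 4\Theta(q)\le\tau}}
q\,\exp\!\left[-\frac{\tau+\sqrt{\tau^2-16\,\Theta(q)^2}}{2}\right],
\label{main}
\end{equation}
where $\Theta(q)\in[0,\pi/2]$ is defined by
\begin{equation}
\cos\Theta(q)=
\begin{cases}
\sqrt{(2d-1)[1+(d-1)q]}\,/d, & 0\le q\le q_1,\\
\big[\sqrt{2(d-1)(1-q)}+\sqrt{dq}\,\big]/d, & q_1\le q\le q_2,\\
\sqrt{[2+(d-2)q]/d}, & q_2\le q\le1,
\end{cases}
\label{Theta}
\end{equation}
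with $q_1=1/(2d^2-2d+1)$ and $q_2=2/(d^2-d+2)$. Moreover, a never-failing BSM
exists at every depth above, and at no depth below,
\begin{equation}
\tau_d=4\Theta(0)=4\arcsin(1-1/d).
\label{threshold}
\end{equation}
This is $2\pi/3$ for qubits and is less than $2\pi$ in every dimension. The
choice $q=1$ in Eq.~(\ref{main}) gives the failure probability $e^{-\tau}$ of
absorbing all the Bell states directly. At $\tau=0$ the formula gives
$P_2=1/2$ and $P_{d\ge3}=0$, which are the linear-optical limits with
feed-forward included. We first derive the upper bounds and then construct
devices that attain them.

The derivation begins by separating the absorption from the readout. While
nothing has been counted or absorbed, a device applies a fixed sequence of
elements. Let this sequence run to its end, with each mode that should be
counted stored and replaced by an empty mode. The layers do not affect a
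component with a stored photon, because at most one photon then reaches them.
Now count the stored modes in their original order. After a single count,
undo the linear networks that the other photon has passed since that counter,
and proceed as the device prescribes. This reproduces the probability of
every record without absorption. Moving all the networks to the end only
conjugates each $K$ by a unitary, which preserves its norm and rank.

Write $\psi_i$ for the input Bell states, with $i=(j,k)$. By the above, the
probability that input $i$ is not absorbed and gives the answer $o$ is
$\bra{G\psi_i}E_o\ket{G\psi_i}$. Here $G$ is a product of layers of total
depth $\tau$, and $\{E_o\}$ is a measurement made of linear optics, counters,
and feed-forward alone. Let $o=0$ be the inconclusive answer. If this readout
acted on the \emph{undisturbed} inputs, it would be correct and inconclusive
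with the probabilities
\begin{equation}
p=\frac1{d^2}\sum_i\bra{\psi_i}E_i\ket{\psi_i},\qquad
f=\frac1{d^2}\sum_i\bra{\psi_i}E_0\ket{\psi_i},
\end{equation}
and wrong otherwise. We claim that every such readout obeys
\begin{equation}
p+\frac fd\le\frac{2d-1}{d^2},\qquad p\le\frac2d\,(1-f).
\label{linear}
\end{equation}
The first inequality is a quantitative version of the known limit of $2d-1$
distinguishable Bell states~\cite{Pisenti11,Scholin25}. The second reflects
the Schmidt rank restriction of Ref.~\cite{Calsamiglia02}.

To prove Eq.~(\ref{linear}) we use a trace argument of the kind familiar from
local state discrimination~\cite{Nathanson05}. Label the photons, so that
$\psi_i=(1+S)\Phi_i/\sqrt2$ in $\mathbb C^{2d}\otimes\mathbb C^{2d}$, where
$S$ is the swap. A linear network acts on each labeled photon separately. A
counter tests each photon for being in its mode and reports the sum. The
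readout therefore extends to a separable measurement on the whole tensor
product. Restricted to the input modes, each $E_o$ is a sum of terms
$\ket{c\otimes u}\bra{c\otimes u}$ with unnormalized
$c,u\in\mathbb C^{2d}$, and all the terms add up to the identity.

Split $c=\alpha\oplus\beta$ and $u=\alpha'\oplus\beta'$ into their $a$ and
$b$ parts. Then
$\langle\psi_i|c\otimes u\rangle=\langle\Phi_i|Y\rangle/\sqrt2$, where
$Y=\alpha\otimes\beta'+\alpha'\otimes\beta$ has at most two nonzero Schmidt
coefficients $s_1,s_2$. The $\Phi_i$ are an orthonormal basis of maximally
entangled states, so
\begin{equation}
|\langle\Phi_i|Y\rangle|^2\le\frac{(s_1+s_2)^2}{d},\qquad
\sum_i|\langle\Phi_i|Y\rangle|^2=s_1^2+s_2^2.
\end{equation}
Summing over the conclusive (con) and inconclusive (inc) terms gives
\begin{equation}
p\le\sum_{\rm con}\frac{(s_1+s_2)^2}{2d^3},\qquad
1-f=\sum_{\rm con}\frac{s_1^2+s_2^2}{2d^2},\qquad
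f=\sum_{\rm inc}\frac{s_1^2+s_2^2}{2d^2}.
\label{sums}
\end{equation}
The second inequality of Eq.~(\ref{linear}) follows from
$(s_1+s_2)^2\le2(s_1^2+s_2^2)$. For the first, put
$A^2=\|\alpha\|^2\|\alpha'\|^2-|\langle\alpha|\alpha'\rangle|^2$, and define
$B$ likewise from $\beta,\beta'$. As a matrix,
$Y=(\alpha\ \alpha')(\beta'\ \beta)^T$, so $s_1s_2=AB$. Also
\begin{equation}
s_1^2+s_2^2=\|\alpha\|^2\|\beta'\|^2+\|\alpha'\|^2\|\beta\|^2
+2\,{\rm Re}\,\big(\langle\alpha|\alpha'\rangle\langle\beta'|\beta\rangle\big).
\end{equation}
Let $J$ be $+1$ on the $a$ modes and $-1$ on the $b$ modes. Expanding both
sides shows that
\begin{equation}
\|c\|^2\|u\|^2-|\bra cJ\ket u|^2=s_1^2+s_2^2+A^2+B^2\ \ge\ (s_1+s_2)^2 .
\end{equation}
The left side is the expectation of $1-(J\otimes J)S$ in $c\otimes u$. Its
sum over all terms is the trace of that operator, $4d^2-2d$. Equation
(\ref{sums}) now yields $p+f/d\le(4d^2-2d)/(2d^3)$, as claimed.

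The necessity of Eq.~(\ref{criterion}) follows from this. Consider a
never-failing device whose layers are crystals. An absorption leaves no
photons to measure, so each crystal can absorb at most one of the evolved
inputs. It leaves the others unchanged. Applying Eq.~(\ref{turn}) in the
plane containing $v$ and that input shows that it turns the input by at most
$\delta_r$. Here the angle between two vectors is the arccosine of the
modulus of their normalized overlap, which obeys the triangle inequality. The
angles $\theta_i$ between $\psi_i$ and $G\psi_i$ thus satisfy
$\sum_i\theta_i\le\sum_r\delta_r$. Since the device never fails,
$E_iG\psi_i=G\psi_i\neq0$. Hence $E_i$ dominates the projector on $G\psi_i$,
and $\bra{\psi_i}E_i\ket{\psi_i}\ge\cos^2\theta_i$. By Eq.~(\ref{linear}),
\begin{equation}
\sum_i\cos^2\theta_i\le2d-1 .
\label{angles}
\end{equation}
For $d=2$ this reads $\sum_i\sin^2\theta_i\ge1$. If
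$\sum_i\theta_i<\pi/2$, the identity
$\sin^2(x+y)-\sin^2x-\sin^2y=2\sin x\sin y\cos(x+y)$ would give
$\sum_i\sin^2\theta_i\le\sin^2(\sum_i\theta_i)<1$, a contradiction. This
proves Eq.~(\ref{criterion}). Whenever a set of crystals allows any
never-failing qubit BSM, the static device described above provides one.

That device also extends to qudits, given crystals that absorb $\Phi_{00}$.
With unitaries on photon 2 before and after it, one stage removes any chosen
$\Phi_{jk}$ and leaves the rest intact. We remove the states with $k\ne0$ and
identify the $\Phi_{j0}$ by counting in the modes $a_l,b_l$. The total depth
can be arbitrarily close to $2\pi d(d-1)$. Conversely, Eq.~(\ref{angles})
gives $\sum_i\cos\theta_i\le d\sqrt{2d-1}$, and
$\theta_i\ge(\pi/2)(1-\cos\theta_i)$. Any never-failing device made of
crystals therefore has $\tau>2\pi d(d-\sqrt{2d-1})$, so the construction is
asymptotically optimal for crystals.

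For general layers we need the relation between turning and attenuation. For
a unit vector $\Xi$, the vector $G\Xi$ is the solution at $z=\tau$ of
$d\Xi_z/dz=-\frac12k(z)\Xi_z$ with $\Xi_0=\Xi$, where $k=K/\|K\|$ inside each
layer and $0\le k\le1$. Let $\mu(z)$ be the expectation of $k$ in the
normalized state. The squared norm decays at the rate $\mu$. The normalized
state moves at the speed
$\frac12\sqrt{\langle k^2\rangle-\mu^2}\le\frac12\sqrt{\mu(1-\mu)}$, as in
the usual geometric speed limit~\cite{Anandan90}. Let $\bar\mu$ be the
average of $\mu$. By concavity, the angle $\theta$ between $\Xi$ and $G\Xi$
obeys $\theta\le(\tau/2)\sqrt{\bar\mu(1-\bar\mu)}$. Solving for $\bar\mu$, we
obtain
\begin{equation}
4\theta\le\tau,\qquad
\|G\Xi\|^2=e^{-\tau\bar\mu}\ \ge\ R(\theta)\equiv
\exp\!\left[-\frac{\tau+\sqrt{\tau^2-16\theta^2}}2\right].
\label{speed}
\end{equation}
The function $R$ increases with $\theta$.

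We apply Eq.~(\ref{speed}) to all the inputs at once. Take the unit vector
$\Xi=d^{-1}\bigoplus_i\psi_i$ in the direct sum of $d^2$ copies of the
two-photon space, with $G$ acting on each copy. Put $X=G\Xi/\|G\Xi\|$,
$E_{\rm cor}=\bigoplus_iE_i$, $E_{\rm inc}=\bigoplus_iE_0$, and
$q=\bra XE_{\rm inc}\ket X$. The failure probability is at least
$q\|G\Xi\|^2$. The absence of wrong answers means that
$(E_{\rm cor}+E_{\rm inc})X=X$, so the Cauchy--Schwarz inequality gives
\begin{equation}
\cos\theta=|\bra\Xi E_{\rm cor}+E_{\rm inc}\ket X|
\le\sqrt{p(1-q)}+\sqrt{fq}.
\label{overlap}
\end{equation}
The right side is concave and nondecreasing in $(p,f)$. Its maximum under
Eq.~(\ref{linear}) lies on the two boundary edges, which meet at the corner
$p=2(d-1)/d^2$, $f=1/d$. Along the first boundary line it peaks at
$f/p=d^2q/(1-q)$, which is on the edge when $q\le q_1$. Along the second it
peaks at $f/p=d^2q/[4(1-q)]$, which is on the edge when $q\ge q_2$. For
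intermediate $q$ the maximum is at the corner. The three values are those of
Eq.~(\ref{Theta}). Hence $\Theta(q)\le\theta\le\tau/4$, and the failure
probability is at least $qR(\Theta(q))$. No device exceeds
Eq.~(\ref{main}), and $q=0$ is impossible for $\tau<\tau_d$.

To attain the bound, we first need readouts that saturate
Eq.~(\ref{linear}). Suppose for the moment that the labeled photons can be
measured one after the other. Measure the first with the $d^3$ vectors
$c=(\ket{a_m}+\omega^h\ket{b_{m'}})/d$, where $m,m',h$ run modulo $d$. They
satisfy $\sum_c\ket c\bra c=1$. For the input $(j,k)$ each result has
probability $1/d^3$ and leaves the second photon in the state
\begin{equation}
\ket{\xi_{jk}}=\frac1{\sqrt2}\left(\ket{b_{m+j}}
+\omega^{k(m'-m-j)-h}\ket{a_{m'-j}}\right).
\end{equation}
Different $j$ occupy disjoint pairs of modes. Let $Q_j$ project on pair $j$.
For $j\ne m'-m$ we have $\sum_k(2/d)\ket{\xi_{jk}}\bra{\xi_{jk}}=Q_j$, and we
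use these operators to give the answers $(j,k)$. On the remaining pair we
declare failure with probability $\lambda$, and otherwise answer $j=m'-m$
with a uniformly random $k$. Every input then has $f=\lambda/d$ and
$p=(2d-1-\lambda)/d^2$, which covers the first edge. Taking $\lambda=1$ and
discarding the answer with a fixed probability covers the second edge.

These measurements have no off-diagonal elements between Bell states. To see
this, consider the shift $(a_l,b_l)\to(a_{l+1},b_{l+1})$ and the phase
$(a_l,b_l)\to(\omega^la_l,\omega^{-l}b_l)$, each applied to both photons.
They multiply $\psi_{jk}$ by $\omega^{-k}$ and $\omega^{-j}$, respectively.
They permute the operators $\ket c\bra c$ without changing $m'-m$, and they
carry the corresponding $\ket{\xi_{jk}}\bra{\xi_{jk}}$ and $Q_j$ along. They
therefore commute with every $E_o$. Distinct Bell states have distinct pairs
of eigenvalues, so $\bra{\psi_{i'}}E_o\ket{\psi_i}=0$ for $i'\ne i$.

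Linear optics can access the photons one at a time in the following way.
Split all the input modes evenly into $n$ channels, and measure the channels
in order with the vectors $c$. After the first single count, switch the later
channels to the second measurement. We add enough empty modes to each channel
that all these one-photon measurements, including their random decisions, are
measurements in orthonormal mode bases. Linear networks and counters realize
such measurements~\cite{Reck94}. We declare failure if both photons are in
the same channel. The projector for this event has the matrix elements
$\delta_{ii'}/n$ between Bell states. The whole readout is thus a set of
orthogonal projectors $\Pi_o$ on the two-photon space of the channels. It has
no off-diagonal elements between the split inputs, which we still call
$\psi_i$. Each input has $p_n=(1-1/n)p$ and $f_n=(1-1/n)f+1/n$.

The absorber is placed between the splitting and the readout. Fix $q<1$ with
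$4\Theta(q)<\tau$, choose the $(p,f)$ that maximizes Eq.~(\ref{overlap}), and
define the unit vectors
\begin{equation}
\chi_i=\sqrt{\frac{1-q}{p_n}}\;\Pi_i\psi_i+\sqrt{\frac q{f_n}}\;\Pi_0\psi_i .
\end{equation}
On $\chi_i$ the readout is never wrong and fails with probability $q$. The
overlap $\langle\psi_i|\chi_i\rangle=\sqrt{p_n(1-q)}+\sqrt{f_nq}$ defines an
angle $\theta_n$ that tends to $\Theta(q)$, so $4\theta_n<\tau$ for large
finite $n$. Because the off-diagonal elements vanish, the planes spanned by
$\psi_i$ and $\chi_i$ are mutually orthogonal. All the inputs can therefore
be steered at the same time.

Use $N$ layers $K=(\tau/N)\sum_i\ket{v_i}\bra{v_i}$, in which each $v_i$
excites its own final state. In each layer, take $v_i$ in plane $i$ at an
angle $\phi$ behind the current state. An absorption then identifies $i$. By
Eq.~(\ref{turn}), each layer advances the survivors toward $\chi_i$ by
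$(\tau/4N)\sin2\phi+O(N^{-2})$. It multiplies their squared norm by
$1-(\tau/N)\cos^2\phi+O(N^{-2})$. For large finite $N$, continuity provides a
$\phi\in[0,\pi/4]$ for which the total advance is exactly $\theta_n$. The
survivors are then exactly proportional to $\chi_i$, so the device is never
wrong. For $q=0$ it never fails, which completes the proof of
Eq.~(\ref{threshold}).

As $N$ and then $n$ grow, $\sin2\phi\to4\Theta(q)/\tau$, and the failure
probability tends to $qR(\Theta(q))$. The function $\Theta$ is continuous,
vanishes at $q=1$, and decreases strictly wherever it is positive. For
$\tau>0$, the values of $q$ just treated are therefore dense in the range of
Eq.~(\ref{main}). For $\tau=0$, the linear analyzer attains $P_2=1/2$. This
proves Eq.~(\ref{main}).

The two-crystal device uses the same material as Ref.~\cite{Tomita00}. The
TPA rate estimated there for the CuCl biexciton in a microcavity is
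$6\times10^{11}\,{\rm s}^{-1}$. At that rate, the required depth of $3.53$
per crystal corresponds to a fixed interaction time of about 6~ps. With the
same total depth, four crystals in series have efficiency $1-t\simeq83\%$.
Absorbing $\Phi^{(+)}$ and $\Phi^{(-)}$ in front of a linear analyzer gives
$1-t^2/2\simeq98.5\%$. Both figures assume that every absorption is detected.

Our device does not need this assumption. Only $\Phi^{(+)}$ is ever absorbed,
so the absence of any count identifies it. One-photon loss in the crystals
changes this picture only slightly. Suppose crystal $r$ transmits a lone
photon with probability $e^{-\tau_r/\kappa}$, and attenuate the bypass
equally. All two-photon amplitudes then acquire a common factor, so the
steering remains exact, and the answer is correct with probability at least
$e^{-2\tau/\kappa}$. A wrong answer requires the separate loss of both
photons. This has probability below $(\tau/\kappa)^2$, and it is recognized
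if the TPA is monitored. For two crystals and $\kappa=10^4$, the two bounds
are about $99.86\%$ and $5\times10^{-7}$.

One may instead insist that both photons be counted. We then use many thin
crystals with $\sin2\phi=2\pi/\tau$ and $\phi>\pi/4$. The survival
probability of $\Phi^{(+)}$ against TPA tends to
$W=\exp[-(\tau-\sqrt{\tau^2-4\pi^2})/2]$, and the efficiency tends to
$e^{-2\tau/\kappa}(3+W)/4$. This exceeds $0.95$ at $\kappa=10^4$
($\tau=110$) and $0.75$ at $\kappa=200$ ($\tau=14$). The Zeno fusion gate of
Ref.~\cite{Leung06}, which uses single-mode absorbers, gives $0.87$ at
$\kappa=10^4$ and needs $\kappa=2200$ for $0.75$. We do not claim that our
figures are optimal in the presence of loss.

The method also settles the case of a lossless nonlinearity. Let the layers
apply $e^{-iK}$ with $K\ge0$, and let $\varphi=\sum\|K\|$ be the total
conditional phase. The norm is conserved, and the state turns at the speed
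$\sqrt{\langle k^2\rangle-\mu^2}\le1/2$, so $\theta\le\varphi/2$ replaces
Eq.~(\ref{speed}). Conversely, write
$\chi_i=\cos\theta_n\,\psi_i+\sin\theta_n\,\psi_i^\perp$. The single layer
$K=2\theta_n\sum_i\ket{v_i}\bra{v_i}$ with
$v_i=(\psi_i+\mathrm{i}\,\psi_i^\perp)/\sqrt2$ takes each $\psi_i$ to
$\chi_i$ up to a phase. The supremum of the efficiency is therefore
$1-\min\{q:2\Theta(q)\le\varphi\}$. For qubits it equals $(1+\sin\varphi)/2$
up to $\sin\varphi=3/5$, and then $(4-2\cos\varphi)/3$ up to
$\varphi=\pi/3$. Any larger phase allows a never-failing BSM. By comparison,
a controlled phase gate acting on the $xx$ and $yy$ pairs uses $\pi/2$, and
the router of Ref.~\cite{Pick21} uses $\pi$.

Like Refs.~\cite{Tomita00,Leung06}, our model treats the nonlinearity as
acting on fixed modes, and an experiment must keep the distortion of the wave
packets small. The devices that attain Eq.~(\ref{main}) and the phase
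threshold $\pi/3$ need feed-forward and engineered multimode selection rules,
for which we do not propose a material. The device of Fig.~\ref{fig} needs
only the selection rule of a cubic crystal. Each of its stages removes one
Bell state exactly and preserves superpositions of the others, so it could
also serve as a filter in larger circuits. How far ancillary photons lower
the thresholds is left open.

\begin{figure}[tbp]
\begin{verbatim}
photon 1 ----------------[ ]-----------[ ]-----------[ ]
                         [X]           [X]           [A]
photon 2, 0 ---[+pi/8]---[ ]--[-pi/4]--[ ]--[+pi/8]--[ ]
  vacuum, 1 ---[     ]--------[     ]-------[     ]--- D
\end{verbatim}
\caption{The never-failing BSM with two crystals (X), each of which transmits
$\Phi^{(+)}$ with amplitude $t=\tan^2(\pi/8)$. Three beam splitters rotate
the path state of photon 2 by the angles shown. The path angle of
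$\Phi^{(+)}$ runs through $0,\pi/8,3\pi/8,\pi/8,3\pi/8,\pi/2$, so its
survivors reach the detector D. The other Bell states return to path 0 and
are identified by the linear analyzer A.}
\label{fig}
\end{figure}

\begin{thebibliography}{99}
\bibitem{Bennett93} C.H. Bennett {\it et al.}, Phys. Rev. Lett. {\bf 70}, 1895 (1993).
\bibitem{Briegel98} H.-J. Briegel, W. D\"ur, J.I. Cirac, and P. Zoller, Phys. Rev. Lett. {\bf 81}, 5932 (1998).
\bibitem{Bartolucci23} S. Bartolucci {\it et al.}, Nat. Commun. {\bf 14}, 912 (2023).
\bibitem{Lutkenhaus99} N. L\"utkenhaus, J. Calsamiglia, and K.-A. Suominen, Phys. Rev. A {\bf 59}, 3295 (1999).
\bibitem{Calsamiglia01} J. Calsamiglia and N. L\"utkenhaus, Appl. Phys. B {\bf 72}, 67 (2001).
\bibitem{Calsamiglia02} J. Calsamiglia, Phys. Rev. A {\bf 65}, 030301(R) (2002).
\bibitem{Ewert14} F. Ewert and P. van Loock, Phys. Rev. Lett. {\bf 113}, 140403 (2014).
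\bibitem{Yamazaki23} T. Yamazaki, R. Ikuta, and T. Yamamoto, arXiv:2301.06551.
\bibitem{Grice11} W.P. Grice, Phys. Rev. A {\bf 84}, 042331 (2011).
\bibitem{Kwiat98} P.G. Kwiat and H. Weinfurter, Phys. Rev. A {\bf 58}, R2623 (1998).
\bibitem{Laha26} P. Laha and P. van Loock, arXiv:2606.24591.
\bibitem{Kim01} Y.-H. Kim, S.P. Kulik, and Y. Shih, Phys. Rev. Lett. {\bf 86}, 1370 (2001).
\bibitem{Pick21} A. Pick {\it et al.}, arXiv:2011.06454.
\bibitem{Witthaut12} D. Witthaut, M.D. Lukin, and A.S. S{\o}rensen, Europhys. Lett. {\bf 97}, 50007 (2012).
\bibitem{Ralph15} T.C. Ralph {\it et al.}, Phys. Rev. Lett. {\bf 114}, 173603 (2015).
\bibitem{Nielsen26} K.H. Nielsen {\it et al.}, arXiv:2604.21758; L.A. Pettersson {\it et al.}, arXiv:2603.10805.
\bibitem{Scully99} M.O. Scully, B.-G. Englert, and C.J. Bednar, Phys. Rev. Lett. {\bf 83}, 4433 (1999).
\bibitem{Sabag17} E. Sabag, S. Bouscher, R. Marjieh, and A. Hayat, Phys. Rev. B {\bf 95}, 094503 (2017).
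\bibitem{Tomita00} A. Tomita, {\it Complete Bell state measurement with controlled photon absorption and quantum interference}, arXiv preprint (June 2000).
\bibitem{Franson04} J.D. Franson, B.C. Jacobs, and T.B. Pittman, Phys. Rev. A {\bf 70}, 062302 (2004).
\bibitem{Leung06} P.M. Leung and T.C. Ralph, arXiv:quant-ph/0609224.
\bibitem{tenBrinke12} N. ten Brinke, A. Osterloh, and R. Sch\"utzhold, arXiv:1212.1309.
\bibitem{Azuma03} H. Azuma, arXiv:quant-ph/0304031.
\bibitem{Mattle96} K. Mattle {\it et al.}, Phys. Rev. Lett. {\bf 76}, 4656 (1996).
\bibitem{Kwiat95} P. Kwiat {\it et al.}, Phys. Rev. Lett. {\bf 74}, 4763 (1995).
\bibitem{Zhou17} Y. Zhou and M.-H. Yung, arXiv:1703.03976.
\bibitem{Pisenti11} N. Pisenti, C.P.E. Gaebler, and T.W. Lynn, Phys. Rev. A {\bf 84}, 022340 (2011).
\bibitem{Scholin25} O. Scholin and T.W. Lynn, Phys. Rev. Research {\bf 7}, 033124 (2025).
\bibitem{Nathanson05} M. Nathanson, J. Math. Phys. {\bf 46}, 062103 (2005).
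\bibitem{Anandan90} J. Anandan and Y. Aharonov, Phys. Rev. Lett. {\bf 65}, 1697 (1990).
\bibitem{Reck94} M. Reck, A. Zeilinger, H.J. Bernstein, and P. Bertani, Phys. Rev. Lett. {\bf 73}, 58 (1994).
\end{thebibliography}
\end{document}
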